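\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\HN}{\mathcal N}
\newcommand{\pois}{\mathcal P}
\newcommand{\I}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Singular sets and supports]{A characterization of the singular sets and supports of Herglotz-Nevanlinna functions in two variables}
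\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a Herglotz-Nevanlinna function in two variables can be singular, and which closed sets are supports of representing measures. The singular sets are exactly the conjugation invariant closed subsets of $\C^2$ that avoid the poly-upper half-plane and have pseudoconvex complement. The supports are exactly the real traces of these sets, and they are recognized by a polynomial hull, which also gives the optimal domain of analytic continuation. Both characterizations fail in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Herglotz-Nevanlinna function in one variable continues by reflection to the complement of the support of its representing measure, and every closed subset of the real line is such a support. These two facts settle where the function can be singular. For a passive system they say that the range of frequencies without losses can be any open set. It is natural to ask what replaces them when there are several parameters.

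The integral representation in several variables goes back to Kor\'anyi and Puk\'anszky \cite{KP} and Vladimirov \cite{Vl}. Luger and Nedic \cite{LN17,LN19} characterized the representing measures by a growth condition and an infinite family of linear equations, the Nevanlinna condition. They observed that this condition is restrictive, and in \cite{LN21} they found geometric obstructions for the support. Nedic and Saksman \cite{NS} expressed the condition through the Fourier transform and described the measures carried by hyperplanes.

More recently, Bergqvist \cite{Be} obtained further necessary conditions. In two variables he also linked the question whether a set carries some non-zero representing measure to a problem of uniform approximation, see Remark \ref{rem:berg}. To our knowledge, the sets that actually are supports have not been described. The situation for analytic continuation is similar. Agler, McCarthy and Young \cite{AMY} related continuation through a real open set to operator monotonicity, and the domain to which all holomorphic functions continue is known for special real sets from the Jost-Lehmann-Dyson representation \cite{BMS}. These results do not say which domains belong to Herglotz-Nevanlinna functions.

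In this paper both problems are solved in two variables. Theorem \ref{thm:main} shows that the sign of the imaginary part puts no restriction on the singularities beyond the obvious ones. In particular, every pseudoconvex domain that is invariant under conjugation and contains the poly-upper half-plane is the domain of existence of a Herglotz-Nevanlinna function that is real at its real points. No regularity is assumed. The usual solutions of the Levi problem give no control of the sign, so we construct the measure first, as a limit of boundary measures of analytic discs. The corona theorem then provides the continuation of its integral representation.

Supports are characterized in Section \ref{sec:supp}. In Section \ref{sec:three} we show that for three or more variables positivity does become an obstruction.

\section{Notation and a short review of known results}

Let $\D$ be the unit disk, $\T$ its boundary, and $\C^{+n}$ the set of $z\in\C^n$ with $\Im z_j>0$ for all $j$. A \emph{Herglotz-Nevanlinna function} is a holomorphic function on $\C^{+n}$ with non-negative imaginary part. Put $E^*=\{\bar z: z\in E\}$. A set $E$ is \emph{symmetric} if $E^*=E$, and a function $q$ is \emph{symmetric} if $q(\bar z)=\bar{q(z)}$. Pseudoconvex open sets need not be connected.

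For a real measure $\mu$ on $\R^n$ with $\int\prod_j(1+t_j^2)^{-1}\diff|\mu|<\infty$, let
$$\pois[\mu](z)=\frac1{\pi^n}\int_{\R^n}\prod_{j=1}^n\frac{\Im z_j}{|t_j-z_j|^2}\diff\mu(t),\qquad z\in\C^{+n}.$$
The Stieltjes inversion formula says that $\mu$ is the vague limit of $\pois[\mu](x+\I y)\diff x$ as $y\to0$. We call $\mu$ a \emph{signed Nevanlinna measure} if $\pois[\mu]$ is pluriharmonic, and a \emph{Nevanlinna measure} if moreover $\mu\geq0$.

\begin{theorem}[\cite{LN17,LN19}]\label{thm:LN}
A holomorphic function $q$ on $\C^{+n}$ is a Herglotz-Nevanlinna function if and only if $\Im q=\sum_jb_j\Im z_j+\pois[\mu]$, where $b_j\geq0$ and $\mu$ is a Nevanlinna measure, the representing measure of $q$.
\end{theorem}

We use the edge-of-the-wedge theorem in the form of a reflection principle.

\begin{theorem}[\cite{Ru71}]\label{thm:edge}
There is $c=c(n)>0$ with the following property. If the representing measure of $q$ vanishes on the real ball with center $t$ and radius $r$, then $q$ has a symmetric holomorphic continuation to the complex ball with center $t$ and radius $cr$.
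\end{theorem}

Recall also that $\R^2$ is removable in $\C^2$: if $V$ is open, every holomorphic function on $V\setminus\R^2$ extends to $V$.

In two variables it is convenient to reverse the second variable, as in \cite{Be}. Let $\varphi(z)=(z-\I)/(z+\I)$ and
$$\Phi(z)=\big(\varphi(z_1),1/\varphi(z_2)\big),\qquad W=\{z\in\C^2:\Im z_1\geq0\geq\Im z_2\}.$$
Then $\Phi$ is a homeomorphism of $W$ onto $(\bar\D\setminus\{1\})^2$, and it maps the interior $W^\circ$ biholomorphically onto $\D^2$. Suppose that a real measure $\rho$ on $\T^2$ satisfies
\begin{equation}\label{eq:mom}
\int s_1^js_2^k\diff\rho=0,\qquad j,k\geq1,
\end{equation}
and put
\begin{equation}\label{eq:q}
q_\rho(z)=\I\int\left(\frac{2}{(1-\varphi(z_1)\bar{s_1})(1-\varphi(z_2)s_2)}-1\right)\diff\rho,\qquad z\in\C^{+2}.
\end{equation}
By \cite{KP} and \cite[Theorem 2.4.1]{Ru69}, the following two statements hold. If $\rho\geq0$, then $q_\rho$ is a Herglotz-Nevanlinna function. If $\mu$ is a signed Nevanlinna measure on $\R^2$, then
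\begin{equation}\label{eq:rho}
\rho=\Phi_*\left(\frac{\mu}{\pi^2(1+t_1^2)(1+t_2^2)}\right)
\end{equation}
satisfies \eqref{eq:mom}, and $\Im q_\rho=\pois[\mu]$.

Finally, we need three theorems from complex analysis.

\begin{theorem}[Local maximum principle, \cite{Sl81,Sl86}]\label{thm:max}
Let $V\subset\C^2$ be open and pseudoconvex, and let $X\subset V$ be relatively closed with $V\setminus X$ pseudoconvex. If $Q\subset V$ is compact and $u$ is plurisubharmonic near $X\cap Q$, then $\max_{X\cap Q}u=\max_{X\cap\partial Q}u$.
\end{theorem}

\begin{theorem}[Poletsky \cite{Po}]\label{thm:pol}
Let $\psi\geq0$ be continuous on an open set $V\subset\C^n$, and let $m$ be normalized Lebesgue measure on $\T$. Let $u(w)$ be the infimum of $\int_\T\psi\circ h\diff m$ over all holomorphic maps $h\colon\bar\D\to V$ with $h(0)=w$. Then $u$ is plurisubharmonic on $V$.
\end{theorem}

\begin{theorem}[Carleson \cite{Ca}]\label{thm:cor}
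If $h_1,h_2\in H^\infty(\D)$ and $0<\delta\leq|h_1|+|h_2|\leq M$, then $g_1h_1+g_2h_2=1$ for some $g_1,g_2\in H^\infty(\D)$ whose norms are bounded in terms of $\delta$ and $M$ only.
\end{theorem}

\section{The singular sets in two variables}

\begin{definition}
Let $X\subset\C^n$ be closed, symmetric and disjoint from $\C^{+n}$.
\begin{itemize}
\item[(i)] $\HN(X)$ is the cone of symmetric holomorphic functions on $\C^n\setminus X$ that have non-negative imaginary part in $\C^{+n}$.
\item[(ii)] $X$ is the \emph{singular set} of $q\in\HN(X)$ if, for every open ball $B$ that meets $X$ and every component $D$ of $B\setminus X$, the function $q|_D$ has no holomorphic extension to $B$.
\item[(iii)] $X$ is \emph{admissible} if $\C^n\setminus X$ is pseudoconvex.
\end{itemize}
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $X\subset\C^2$ be closed, symmetric and disjoint from $\C^{+2}$. Then $X$ is the singular set of a function in $\HN(X)$ if and only if $X$ is admissible. The representing measure of any such function has support $X\cap\R^2$.
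\end{theorem}

\begin{remark}
For $n=1$ the admissible sets are the closed subsets of $\R$, and the same statement is the classical one recalled in the introduction.
\end{remark}

The proof rests on three lemmas. By a \emph{system} we mean a triple $(\tau,\A,s)$, where $\tau$ is a finite positive measure on some measurable space, $\A$ is a norm closed unital subalgebra of $L^\infty(\tau)$, and $s=(s_1,s_2)$ is a pair of unimodular functions in $\A$. For $w\in\C^2$ we abbreviate $T_j=s_j-w_j$. The \emph{spectrum} of the system is the set of those $w$ for which
\begin{equation}\label{eq:bez}
g_1T_1+g_2T_2=1
\end{equation}
has no solution $g_1,g_2\in\A$. It is a compact subset of $\bar\D^2$. For any compact $Z\subset\bar\D^2$, let $X(Z)$ be the closure of
$$\big(\Phi^{-1}(Z)\cup\Phi^{-1}(Z)^*\big)\setminus\R^2.$$
This set is symmetric and disjoint from $\C^{+2}$.

\begin{lemma}\label{lem:cont}
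Let $(\tau,\A,s)$ be a system whose spectrum lies in the compact set $Z\subset\bar\D^2$. Let $\rho$ be a real measure with bounded density with respect to $\tau$, and suppose that
\begin{equation}\label{eq:ann}
\int s_1s_2f\diff\rho=0\qquad\text{for all }f\in\A.
\end{equation}
Then the function $q_\rho$ given by \eqref{eq:q} has a symmetric holomorphic extension to $\C^2\setminus X(Z)$.
\end{lemma}

\begin{proof}
For $w\notin Z$ choose a solution of \eqref{eq:bez} and put
\begin{align}
F_1(w)&=\I\int\left(\frac{2s_1}{T_1}-1-\frac{2s_1s_2g_2}{T_1}\right)\diff\rho&&\text{if }|w_1|<1,\label{eq:F1}\\
F_2(w)&=-\I\int\left(\frac{2s_2}{T_2}-1-\frac{2s_1s_2g_1}{T_2}\right)\diff\rho&&\text{if }|w_2|<1.\notag
\end{align}
If $g_1',g_2'$ is another solution, then $(g_2-g_2')/T_1=g_2g_1'-g_1g_2'\in\A$. Hence $F_1$ does not depend on the choice, by \eqref{eq:ann}, and the same holds for $F_2$. A solution $g_1,g_2$ at one point gives the solutions $g_j(g_1T_1+g_2T_2)^{-1}$ at nearby points. These depend holomorphically on $w$, so $F_1$ and $F_2$ are holomorphic.

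Let $w=\Phi(z)$. If $z\in\C^{+2}$ and $z_2\neq\I$, then $|w_1|<1<|w_2|$, and we may take $g_1=0$, $g_2=1/T_2$. Since
$$\frac1{1-\varphi(z_1)\bar{s_1}}=\frac{s_1}{T_1},\qquad\frac1{1-\varphi(z_2)s_2}=1-\frac{s_2}{T_2},$$
we get $F_1(w)=q_\rho(z)$. Likewise $F_2(w)=\bar{q_\rho(\bar z)}$ if $\bar z\in\C^{+2}$ and $z_1\neq-\I$.

For $w\in\D^2\setminus Z$ we have $g_2/T_1+g_1/T_2=1/(T_1T_2)$, and therefore
$$F_1(w)-F_2(w)=-2\I\int\left(1-\frac{s_1}{T_1}\right)\left(1-\frac{s_2}{T_2}\right)\diff\rho=-2\I w_1w_2\int\frac{\diff\rho}{T_1T_2}.$$
The conjugate of $1/(T_1T_2)$ is $s_1s_2(1-\bar{w_1}s_1)^{-1}(1-\bar{w_2}s_2)^{-1}\in s_1s_2\A$. As $\rho$ is real, the last integral vanishes.

Thus $q_\rho$, its reflection, $F_1\circ\Phi$ and $F_2\circ\Phi$ together define a holomorphic function on $V\setminus\Phi^{-1}(Z)$, where $V=\{\Im z_1>0\}\cup\{\Im z_2<0\}$. It is symmetric on $V\cap V^*=\C^{+2}\cup(\C^{+2})^*$, and $V\cup V^*=\C^2\setminus\R^2$. Reflection therefore extends it to $\C^2\setminus(X(Z)\cup\R^2)$. It remains to use that $\R^2$ is removable.
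\end{proof}

The second lemma produces singularities.

\begin{lemma}\label{lem:sing}
Let $(\tau,\A,s)$ be a system whose spectrum lies in the compact set $Z\subset\bar\D^2$. Suppose that $\tau$ is a probability measure that is multiplicative on $\A$, and that $\int s\diff\tau=\Phi(p)$ with $p\in W^\circ$. Then, for every sequence in $\C^2\setminus X(Z)$ tending to $p$, some function in $\HN(X(Z))$ is unbounded along this sequence.
\end{lemma}

\begin{proof}
A change of variables $z_j\mapsto a_jz_j+b_j$ with $a_j>0$, $b_j\in\R$ moves $p$ to $(\I,-\I)$. It corresponds to applying a disk automorphism to each $w_j$ and each $s_j$, which preserves the hypotheses. So we may assume that $\int s\diff\tau=0$. Then $\tau$ annihilates the ideal $s_1\A+s_2\A$, and hence also the conjugates of its elements.

It follows that the positive measures $\tau$, $(1+\Re s_j)\tau$ and $(1+\Im s_j)\tau$ satisfy \eqref{eq:ann}. By Lemma \ref{lem:cont} they give five functions in $\HN(X(Z))$. The measure $\bar{s_j}\tau$ is a complex linear combination of these measures. Let $Q_j$ be the same combination of the five functions.

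On $W^\circ\setminus X(Z)$, the function $Q_j$ is given by \eqref{eq:F1} with $\rho=\bar{s_j}\tau$. Because $s_1/T_1=(1-w_1\bar{s_1})^{-1}$, the first two terms integrate to zero, and
$$Q_1=-2\I\int\frac{s_2g_2}{T_1}\diff\tau,\qquad Q_2=-2\I\int\frac{s_1g_2}{T_1}\diff\tau.$$
Using $w_1s_2-w_2s_1=s_1T_2-s_2T_1$ and \eqref{eq:bez}, we find
$$w_1Q_1-w_2Q_2=-2\I\int\left(\frac{s_1}{T_1}-s_1g_1-s_2g_2\right)\diff\tau=-2\I.$$
Along the given sequence $w\to0$, so the five functions cannot all be bounded there.
\end{proof}

The third lemma collects all singularities in one function.

\begin{lemma}\label{lem:baire}
Let $Z\subset\bar\D^2$ be a compact set with the following properties.
\begin{itemize}
\item[(a)] If $w\in Z$ and $|w_1|=1>|w_2|$, then $\{w_1\}\times\bar\D\subset Z$. The same holds with the variables interchanged.
\item[(b)] For every $w\in Z\cap\D^2$ there is a system with spectrum in $Z$ such that $\tau$ is a multiplicative probability measure and $\int s\diff\tau=w$.
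\end{itemize}
Then $X=X(Z)$ is the singular set of a function in $\HN(X)$.
\end{lemma}

\begin{proof}
Let $B$ be a ball that meets $X$, and let $D$ be a component of $B\setminus X$. The connected set $B\setminus\R^2$ meets both $D$ and $X$. Hence some sequence $z^{(k)}\in D$ tends to a point $p\in(B\cap X)\setminus\R^2$.

Some $q_0\in\HN(X)$ is unbounded along this sequence. Indeed, by symmetry we may assume that $p\in W$. If $p\in W^\circ$, we use (b) and Lemma \ref{lem:sing}. Otherwise exactly one coordinate $p_j$ is real. Then $X$ contains the line $\{z_j=p_j\}$ by (a), and we take $q_0=1/(p_j-z_j)$.

With the topology of locally uniform convergence, $\HN(X)$ is completely metrizable. Each of the sets $\{q:\sup_k|q(z^{(k)})|\leq M\}$ is closed. It has empty interior, since adding $\varepsilon q_0$ to any of its elements leads out of it. By Baire's theorem, there is one $q\in\HN(X)$ that is unbounded along the chosen sequences for all pairs $(B,D)$ in which $B$ has rational center and radius. For an arbitrary pair $(B,D)$, take such a ball $B'\subset B$ around a point of $B\cap\partial D$, and a component of $B'\setminus X$ inside $D$. We see that $q|_D$ does not extend to $B$.
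\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $X$ is the singular set of $q\in\HN(X)$. Then every component of $\C^2\setminus X$ is a domain of holomorphy, so $X$ is admissible. The function $q$ is holomorphic and real at the points of $\R^2\setminus X$, so its measure $\mu$ vanishes there by Stieltjes inversion. Conversely, if $\mu$ vanishes near $t\in\R^2$, then Theorem \ref{thm:edge} continues $q$ from $\C^{+2}$ into a ball around $t$. This ball cannot meet $X$. Hence the support of $\mu$ is $X\cap\R^2$.

Now let $X$ be admissible. We first note two geometric facts.

\emph{The non-real points are dense in $X$.} Otherwise $X\subset\R^2$ near some $t\in X$. Then $-\Re\sum_j(z_j-t_j)^2$ has a strict local maximum on $X$ at $t$, contrary to Theorem \ref{thm:max}.

\emph{If $(c,\zeta)\in X$ with $c\in\R$ and $\zeta\notin\R$, then $\{c\}\times\C\subset X$.} We may assume that $\Im\zeta>0$. For $\Im z_2>0$, let $d(z_2)$ be the distance from $c+\I$ to the set $\{z_1:(z_1,z_2)\in X\}$. This set lies in the closed lower half-plane, so $d\geq1$, with equality exactly when $(c,z_2)\in X$. By pseudoconvexity, $-\log d$ is subharmonic. It attains its maximum $0$ at $\zeta$, so $d\equiv1$. The claim follows because $X$ is closed and symmetric. The variables can of course be interchanged.

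Consider the compact set
$$Z=\Phi(X\cap W)\cup(\{1\}\times\bar\D)\cup(\bar\D\times\{1\}).$$
By these two facts, $X(Z)=X$ and $Z$ has property (a) of Lemma \ref{lem:baire}. It remains to verify property (b).

Let $V_k$ be the open $1/k$-neighborhood of $Z$. Let $u_k$ be the function on $V_k$ that Theorem \ref{thm:pol} associates with
$$\psi(w)=(1-|w_1|^2)^2+(1-|w_2|^2)^2.$$
Then $0\leq u_k\leq\psi$, so $u_k=0$ on $Z\cap\T^2$. The maximum principle on the disks in (a) gives $u_k=0$ on $Z\setminus\D^2$. Let $\varepsilon>0$. By upper semicontinuity, $u_k<\varepsilon$ on $Z\setminus(r\D)^2$ for some $r<1$. The set $\D^2\setminus Z=\Phi(W^\circ\setminus X)$ is pseudoconvex, so Theorem \ref{thm:max} gives $u_k\leq\varepsilon$ on the rest of $Z$. Thus $u_k=0$ on $Z$.

Fix $w^0\in Z\cap\D^2$. We have shown that there are holomorphic discs
$$h_k=(h_{k,1},h_{k,2})\colon\bar\D\to V_k,\qquad h_k(0)=w^0,\qquad\int_\T\psi\circ h_k\diff m<\frac1k.$$
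The bounded sequences $f=(f_k)$ in $L^\infty(\T)$ form a commutative unital $C^*$-algebra, which we identify with $C(Y)$ for a compact space $Y$. Fix a free ultrafilter $\omega$ on the positive integers. The formula
$$\int_Yf\diff\tau=\lim_{k\to\omega}\int_\T f_k\diff m$$
defines a probability measure $\tau$ on $Y$. Sequences that differ in finitely many terms agree $\tau$-almost everywhere.

Let $\A$ be the closure in $L^\infty(\tau)$ of the bounded sequences in $H^\infty(\D)$. Since $m$ is multiplicative on $H^\infty(\D)$, the measure $\tau$ is multiplicative on $\A$. The elements $s_j=(h_{k,j})_k$ of $\A$ satisfy $\int s\diff\tau=w^0$ and $\int\psi(s)\diff\tau=0$. In particular they are unimodular.

Finally, let $w\notin Z$ and $\delta=\frac12\dist(w,Z)$. For $k>1/\delta$ we have $|h_k-w|\geq\delta$ on all of $\D$. Theorem \ref{thm:cor} gives functions $g_{k,j}\in H^\infty(\D)$, bounded independently of $k$, with
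$$g_{k,1}(h_{k,1}-w_1)+g_{k,2}(h_{k,2}-w_2)=1.$$
They define a solution of \eqref{eq:bez} in $\A$. So the spectrum of $(\tau,\A,s)$ lies in $Z$. This proves (b), and Lemma \ref{lem:baire} completes the proof.
\end{proof}

\begin{remark}
The idea of inserting solutions of a division problem into a Cauchy kernel, in order to continue a function off a hull in $\C^2$, is known from the extension theory of CR functions, see Lupacciolu \cite{Lu}. The connection between sets with pseudoconvex complement and spectra of uniform algebras is developed by S{\l}odkowski \cite{Sl81}. What is needed here in addition is that the generators are unimodular and the measure is positive.
\end{remark}

Applying the theorem to the complement of a domain gives the statement announced in the introduction.

\begin{corollary}\label{cor:levi}
A symmetric domain in $\C^2$ that contains $\C^{+2}$ is the domain of existence of a symmetric function with non-negative imaginary part in $\C^{+2}$ if and only if it is pseudoconvex.
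\end{corollary}

\begin{example}
Let $f$ be a symmetric entire function on $\C^2$ without zeros in $\C^{+2}$. Its zero set is admissible, so its real zeros form the support of a Nevanlinna measure. For a polynomial this can be seen from a logarithmic derivative of $f$. The theorem requires no bound on the growth of $f$.
\end{example}

\begin{example}
For a compact set $E\subset\R\times[-1,1]$, the union of the lines $z_1+z_2=a+b(z_1-z_2)$, $(a,b)\in E$, is admissible. A circular arc $E$ and its convex hull give different sets with the same real points. Hence the support does not determine the singular set.
\end{example}

\section{The support of the representing measure}\label{sec:supp}

For a closed set $S\subset\R^2$, let $K_S\subset\T^2$ be the closure of $\Phi(S)$, let $\widehat{K_S}$ be its polynomial hull, and put
$$X_S=X(\widehat{K_S}).$$
Every point of $\T^2$ is a peak point for the polynomials on $\bar\D^2$. Hence $\widehat{K_S}\cap\T^2=K_S$, and so $X_S\cap\R^2\subset S$. We first show that $\C^2\setminus X_S$ plays the role that $\C\setminus S$ has in one variable.

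\begin{theorem}\label{thm:hull}
Let $S\subset\R^2$ be closed. Every Herglotz-Nevanlinna function whose measure is supported in $S$ extends to an element of $\HN(X_S)$. For one such function, $X_S$ is the singular set. In particular, $X_S$ is admissible.
\end{theorem}

\begin{proof}
Write $K=K_S$. For a finite positive measure $\tau$ on $K$, let $\A$ be the closure of the polynomials in $L^\infty(\tau)$, and let $s_1,s_2$ be the coordinates. If $w\notin\widehat K$, there is a polynomial $f$ with $f(w)=1>\max_K|f|$. Then $1-f$ is invertible in $\A$ and belongs to $T_1\A+T_2\A$. So the spectrum of this system lies in $\widehat K$.

Let $\mu$ be a signed Nevanlinna measure supported in $S$, define $\rho$ by \eqref{eq:rho}, and take $\tau=|\rho|$. Condition \eqref{eq:mom} implies \eqref{eq:ann}. By Lemma \ref{lem:cont},
\begin{equation}\label{eq:signed}
\pois[\mu]=\Im q_\rho,\quad\text{where $q_\rho$ is symmetric and holomorphic on }\C^2\setminus X_S.
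\end{equation}
A Herglotz-Nevanlinna function with measure $\mu$ differs from $q_\rho$ by a real affine function, by Theorem \ref{thm:LN}. This proves the first assertion.

Next we apply Lemma \ref{lem:baire} to $Z=\widehat K$. Every $w\in\widehat K$ is represented on the polynomials by a probability measure $\tau$ on $K$, which gives (b). If $|w_1|=1>|w_2|$, then $\tau$ is concentrated on $\{w_1\}\times\T$ and is the harmonic measure of $w_2$ there. So this circle lies in $K$, which gives (a). Thus $X_S$ is a singular set. By Theorem \ref{thm:main} it is admissible, and the corresponding measure has support $X_S\cap\R^2\subset S$.
\end{proof}

We can now describe the supports.

\begin{theorem}\label{thm:supp}
For a closed set $S\subset\R^2$ the following are equivalent.
\begin{itemize}
\item[(i)] $S$ is the support of a Nevanlinna measure.
\item[(ii)] $S$ is the support of a signed Nevanlinna measure.
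\item[(iii)] Every point of $\Phi(S)$ is a limit of points of $\widehat{K_S}\setminus\T^2$; that is, $S=X_S\cap\R^2$.
\item[(iv)] $S=X\cap\R^2$ for some admissible set $X\subset\C^2$.
\end{itemize}
For arbitrary closed $S$, the largest support of a Nevanlinna measure contained in $S$ is $X_S\cap\R^2$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By \eqref{eq:signed} and Stieltjes inversion, a signed Nevanlinna measure supported in $S$ vanishes on $\R^2\setminus X_S$. Hence (ii) implies (iii). Together with Theorem \ref{thm:hull}, this also proves the last assertion. Theorem \ref{thm:hull} shows that (iii) implies (iv), and Theorem \ref{thm:main} shows that (iv) implies (i).
\end{proof}

\begin{remark}\label{rem:berg}
The closest earlier result is due to Bergqvist \cite{Be}. He proved that if a compact set $K\subset\T^2$ carries no non-zero positive measure satisfying \eqref{eq:mom}, then it carries no such complex measure, and the polynomials divisible by $s_1s_2$ are dense in $C(K)$. This concerns the existence of some measure on $K$. Theorem \ref{thm:supp} identifies the exact supports and shows that pseudoconvexity is the only constraint on them.
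\end{remark}

\begin{corollary}
For closed $S\subset\R^2$, the set $\C^2\setminus X_S$ is the smallest pseudoconvex open set that contains $\C^{+2}$, $(\C^{+2})^*$ and $\R^2\setminus S$.
\end{corollary}

\begin{proof}
Let $\Omega$ be any such set. The complement $X$ of $\Omega\cap\Omega^*$ is admissible, so it is the singular set of a function $q$ whose measure is supported in $S$. By Theorem \ref{thm:hull}, some $\tilde q\in\HN(X_S)$ agrees with $q$ on $\C^{+2}$ and on its conjugate.

If $X\not\subset X_S$, there is a non-real point $p\in(X\cap W)\setminus X_S$. Assume that $\Im p_1>0$; the case $\Im p_2<0$ is analogous. The sections of $\widehat{K_S}$ with fixed $w_1$ are polynomially convex, so they have connected complements. Hence a path outside $X_S$ leads from $\C^{+2}$ to $p$. At its first point in $X$, the function $\tilde q$ continues $q$, which is impossible.
\end{proof}

A limit of measures can lose part of its support. Nevertheless, the class of supports is closed.

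\begin{corollary}
Let $S_k\subset\R^2$ be supports of Nevanlinna measures, let $S\neq\emptyset$ be closed, and suppose that $\dist(\cdot,S_k)\to\dist(\cdot,S)$ pointwise. Then $S$ is the support of a Nevanlinna measure.
\end{corollary}

\begin{proof}
After passing to a subsequence, $\dist(\cdot,X_{S_k})$ converges locally uniformly on $\C^2$ to $\dist(\cdot,X)$ for a closed set $X\supset S$. This set is symmetric and disjoint from $\C^{+2}$. The function $-\log\dist(\cdot,X)$ is plurisubharmonic off $X$, so $X$ is admissible. If $t\in\R^2\setminus S$, a fixed real ball around $t$ misses $S_k$ for large $k$. By Theorems \ref{thm:edge} and \ref{thm:hull}, a fixed complex ball around $t$ misses $X_{S_k}$. Thus $X\cap\R^2=S$.
\end{proof}

\begin{example}
Alexander \cite{Al} constructed a compact set $K\subset\T^2$ such that $\widehat K\neq K$ and $\widehat K$ contains no analytic disc. In particular $\widehat K\setminus K\subset\D^2$. Put $S=\Phi^{-1}(K)$. Testing with the polynomials $(1-w_1)(1-w_2)f^k$, $k\to\infty$, shows that $\widehat{K_S}\cap\D^2=\widehat K\cap\D^2$. So there is a Herglotz-Nevanlinna function whose singular set is non-empty and contains no piece of a complex curve.
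\end{example}

\section{More than two variables}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $n\geq3$. There are an admissible set $X\subset\C^n$ and a closed set $S\subset\R^n$, with $\emptyset\neq X\cap\R^n\subset S$, such that the following hold.
\begin{itemize}
\item[(i)] Every Herglotz-Nevanlinna function whose measure is supported in $S$ is a real affine function. Thus $S$ carries no non-zero Nevanlinna measure.
\item[(ii)] $S$ carries a non-zero signed Nevanlinna measure with a smooth integrable density.
\end{itemize}
\end{theorem}

\begin{remark}
Consequently, Theorem \ref{thm:main} and Corollary \ref{cor:levi} fail for $n\geq3$, and neither (ii) nor (iv) in Theorem \ref{thm:supp} implies (i).
\end{remark}

The obstruction is an identity of Euler-Jacobi type. Let $G=\{1,\dots,9\}^2$, $f(t)=\prod_{k=1}^9(t-k)$, and $\sigma(g)=1/(f'(g_1)f'(g_2))$ for $g\in G$. Since $\sum_{k=1}^9k^j/f'(k)=0$ for $0\leq j\leq7$, we have
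\begin{equation}\label{eq:EJ}
\sum_{g\in G}\sigma(g)R(g)=0\qquad\text{for all polynomials $R$ with }\deg R\leq15.
\end{equation}
So no polynomial of degree at most $12$ has the sign of $\sigma$ on $G$. A set-valued function that is glued together from such polynomials can have this sign. Multifunctions covered locally by analytic graphs are a standard device, see \cite{Sl89}; here the graphs have to be real.

\begin{lemma}\label{lem:glue}
There are $\delta>0$, a bounded set $\mathcal B$ of real polynomials in two variables of degree at most $12$, and sets $\Lambda(x)\subset\C$ for $x\in\C^2$, with the following properties. Near each point of $\C^2$ we have $\Lambda(x)=\{s(x):s\in\mathcal C\}$ for some non-empty compact $\mathcal C\subset\mathcal B$. Moreover, $\Lambda(g)=\{\delta\sigma(g)\}$ for $g\in G$.
\end{lemma}

\begin{proof}
Let $L$ be the space of polynomials $f(x_1)a_1+f(x_2)a_2$, where $a_1,a_2$ are real polynomials of degree at most $3$. Fix an inner product on $L$, and put
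$$E(x)=\{s(x):s\in L,\ \|s\|\leq1\}.$$
We modify $E$ near each $g\in G$. Translate $g$ to the origin. As $f(x_1),f(x_2)$ are local coordinates there, every real polynomial without constant term agrees with an element of $L$ up to terms of degree at least $5$. Let $L''$ consist of the elements of $L$ that vanish to order at least $3$ at the origin, and let $L'$ be its orthogonal complement.

For $\eta\in\C$, let $h$, $h'$ and $h''$ be the maxima of $\Re(\eta s(x))$ over the unit balls of $L$, $L'$ and $L''$. Then $h^2=h'^2+h''^2$. Write
$$r=|x|,\qquad N=|\Re\eta|+|\eta|\,|\Im x|/r,\qquad 0<r\leq1.$$
If a real polynomial $s$ vanishes to order $k\geq1$ at the origin, then $|\Im s(x)|\leq Cr^{k-1}|\Im x|$, and hence
\begin{equation}\label{eq:up}
|\Re(\eta s(x))|\leq Cr^kN.
\end{equation}
In the other direction, we claim that
\begin{equation}\label{eq:low}
\Sigma:=\sum_{k\leq|\gamma|\leq k+1}|\Re(\eta x^\gamma)|\geq cr^{k+1}N.
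\end{equation}
By scaling it suffices to take $r=1$, say with $|x_1|\geq1/\sqrt2$. Put $\eta'=\eta x_1^k$. Then $|\Re\eta'|$ and $|\Re(\eta'x_j)|$ are at most $\Sigma$, which gives $|\eta'|\,|\Im x_j|\leq3\Sigma$. Therefore $|\eta|\,|\Im x|\leq C\Sigma$. Also $|\Re\eta|\leq C|\Re\eta'|+C|\eta'|\,|\Im x_1|\leq C'\Sigma$. This proves \eqref{eq:low}.

The monomials of degree $1$ and $2$ agree with elements of $L'$ up to terms of degree at least $3$. Those of degree $3$ and $4$ agree with elements of $L''$ up to terms of degree at least $5$. Hence \eqref{eq:up} and \eqref{eq:low} give $r_0<1/2$ such that
$$cr^2N\leq h'\leq CrN,\qquad cr^4N\leq h''\leq Cr^3N\qquad(0<r\leq r_0).$$
In particular, $c'r^3h'\leq h''\leq C'rh'$ and $|\Re\eta|\leq C'r^{-2}h'$. We can therefore choose, in this order, $a>0$, $r_1\in(0,r_0/2)$ and $\delta>0$ so that for all $\eta$
\begin{align*}
h&\geq(1+3a)h'&&\text{if }r_0/2\leq r\leq r_0,\\
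h&\leq(1+a)h'&&\text{if }r\leq r_1,\\
\delta|\sigma(g)\Re\eta|&\leq ah'&&\text{if }r_1/2\leq r\leq r_0.
\end{align*}
The same $\delta$ can be used for all $g$. Put
$$E_g(x)=\{\delta\sigma(g)+s(x):s\in L',\ \|s\|\leq1+2a\}.$$
The compact convex sets $E(x)$ and $E_g(x)$ have the support functions $h$ and $\delta\sigma(g)\Re\eta+(1+2a)h'$. Hence $E_g\subset E$ for $r_0/2\leq r\leq r_0$, and $E\subset E_g$ for $r_1/2\leq r\leq r_1$.

Define $\Lambda=E_g$ for $r<r_1$ and $\Lambda=E_g\cup E$ for $r_1/2<r<r_0$. Outside all the closed balls $r\leq r_0/2$, put $\Lambda=E$. These definitions agree on the overlaps, and $\Lambda$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
\emph{Step 1: the set $X$.} We use the coordinates
$$\lambda=(z_1+\dots+z_n)/n,\qquad x_j=(z_j-z_n)/n^2\quad(1\leq j\leq n-1).$$
Then $z=\lambda\mathbf1+Jx$, where $\mathbf1=(1,\dots,1)$ and $J$ is a real matrix. The open cone $\Gamma=\{|x|<\lambda\}\subset\R^n$ contains $[0,\infty)^n\setminus\{0\}$. Let
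$$p(x,\lambda)=\prod_{k=1}^6\Big(\lambda^2-\frac{k^2}{49}(1+x_1^2+\dots+x_{n-1}^2)\Big),$$
$$X=\{(x,\lambda)\in\C^n:p(x,\lambda)\in\varepsilon\Lambda(x_1,x_2)\}.$$

Homogenize $p$ with a new variable $x_0$. The resulting form of degree $12$ has twelve distinct real roots $\lambda$ for each real $(x_0,x)$ on the unit sphere. It has no zeros on the connected compact real set $\{x_0=0,\ |x|\leq1,\ \lambda=1\}$. For small $\varepsilon>0$, both properties persist for all the polynomials $p-\varepsilon s(x_1,x_2)$ with $s\in\mathcal B$. Their homogenizations are thus hyperbolic, with hyperbolicity cones containing $\{0\}\times\Gamma$. A hyperbolic form does not vanish when the imaginary part of its argument lies in the hyperbolicity cone \cite{Ga}. Hence $X$ is disjoint from $\R^n\pm\I\Gamma$, and $X\cap\R^n\neq\emptyset$.

Locally, $X$ is the union of the hypersurfaces $p=\varepsilon s$ with $s$ in a compact set $\mathcal C$. So $X$ is closed. The function $\max_{s\in\mathcal C}(-\log|p-\varepsilon s|)$ is plurisubharmonic off this union and tends to $+\infty$ at it. Thus $\C^n\setminus X$ is locally pseudoconvex, hence pseudoconvex. By construction $\Lambda(\bar x)=\Lambda(x)^*$. Therefore $X$ is admissible.

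\emph{Step 2: the set $S$.} On $X$ we have $|\lambda|\leq C_0(1+|x|)$, and $p=\varepsilon\delta\sigma(g)$ wherever $(x_1,x_2)=g\in G$. Let $\mathcal G$ be a compact neighborhood of the identity in the real affine group, and put
$$S=\{t\in\R^n:Mt\in X\text{ for some }M\in\mathcal G\}.$$
This set is closed. If $\mathcal G$ is small, then
\begin{equation}\label{eq:cone}
|\lambda|\leq C_1(1+|x|)\quad\text{on }S.
\end{equation}
After shrinking $\mathcal G$ further, compactness gives
\begin{equation}\label{eq:sign}
\sigma(g)p(x,\lambda)>0\quad\text{if }(x,\lambda)\in S,\ (x_1,x_2)=g\in G,\ |x_j|\leq1\text{ for }j\geq3.
\end{equation}

\emph{Step 3: proof of (i).} Let the measure of $q$ be supported in $S$, and define $q$ on $(\C^{+n})^*$ by symmetry. By \eqref{eq:cone} and Theorem \ref{thm:edge}, $q$ continues to the complex ball with center $\lambda_0\mathbf1$ and radius $c|\lambda_0|$, for every real $\lambda_0$ of large modulus. Two such balls that meet also meet in $\C^{+n}$, so the continuations agree.

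Let $|\lambda|>C(1+|x|)$ with $C$ large. If $|\Im\lambda|>\|J\|\,|x|$, then $(x,\lambda)$ lies in $\C^{+n}$ or its conjugate. Otherwise it lies in the ball with $\lambda_0=\Re\lambda$. Consequently, in the coordinates $(x,\lambda)$, the function
$$Q(\theta,y)=q(y/\theta,1/\theta)$$
is holomorphic for small $(\theta,y)\in\C\times\C^{n-1}$ with $\theta\neq0$.

For small real $y$, the function $\lambda\mapsto q(\lambda y,\lambda)$ is a Herglotz-Nevanlinna function in one variable with compactly supported measure. So it has at most a simple pole at infinity. The Laurent coefficients of $\theta^{-k}$ in $Q$, $k\geq2$, thus vanish for real $y$, and hence identically. The Taylor series of $\theta Q$ now gives
$$q(x,\lambda)=\sum_{k\geq0}q_k(x)\lambda^{1-k}\qquad\text{for large }|\lambda|/(1+|x|),$$
where $q_k$ is a real polynomial of degree at most $k$.

For real $x$, let $\nu_x\geq0$ be the representing measure of $\lambda\mapsto q(x,\lambda)$. By Theorem \ref{thm:edge} it is supported in the compact set $\{t:(x,t)\in S\}$. Expanding the one-variable integral representation at infinity yields
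$$\int t^k\diff\nu_x(t)=-\pi q_{k+2}(x),\qquad k\geq0.$$
Therefore $R(x)=\int p(x,t)\diff\nu_x(t)$ is a polynomial of degree at most $14$. Fix $x_j\in[-1,1]$ for $j\geq3$ and apply \eqref{eq:EJ}. By \eqref{eq:sign}, each term of the sum is the integral of a strictly positive function. Hence $\nu_x=0$ at all these points $x$.

The polynomial $q_2$ has degree at most $2$ and vanishes at these points, so it vanishes identically. Then $\nu_x$ has total mass zero for every real $x$. Thus $q_k=0$ for all $k\geq2$, and $q$ is a real affine function.

\emph{Step 4: proof of (ii).} On $\Omega=\C^n\setminus X$ consider the plurisubharmonic weight
$$\kappa(z)=\log(2+|z|^2)+\log^+\big(1/\dist(z,X)\big).$$
By H\"ormander's theorem \cite{Ho}, finitely many elements $f_j$ of the ring of holomorphic functions with $|F|\leq Ce^{C\kappa}$ generate this ring if $\sum_j|f_j|\geq ce^{-C\kappa}$. The hypotheses on the weight hold: the ring contains the polynomials, and the ball with center $z$ and radius $\frac12e^{-\kappa(z)}$ lies in $\Omega$, with $\kappa\leq\kappa(z)+C$ on it.

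Take $z^0\in X$. We obtain $\sum_j(z_j-z_j^0)F_j=1$ with $F_j$ in the ring. No such identity holds for polynomials, so some $F=F_j$ is not a polynomial on $\R^n+\I\Gamma$.

By its growth, $F$ has tempered boundary values $F_\pm$ from $\R^n\pm\I\Gamma$. Their Fourier transforms are supported in $\pm\Gamma'$, where $\Gamma'$ is the dual cone, see \cite{Vl}. The distribution $T=F_+-F_-$ is supported in $X\cap\R^n$. If $T$ were zero, then $\widehat{F_+}$ would be supported at the origin, and $F$ would be a polynomial on $\R^n+\I\Gamma$. So $T\neq0$. Taking its real or imaginary part, we may assume that $T$ is real and non-zero, with $\widehat T$ supported in $\Gamma'\cup(-\Gamma')$.

Let $\chi\geq0$ be a smooth function of integral $1$, supported in $\mathcal G$, on the space of real affine maps. Put
$$u=\int(T\circ M)\chi(M)\diff M.$$
Then $u$ is supported in $S$. Note that $\Gamma'\setminus\{0\}\subset(0,\infty)^n$. So if $\chi$ is concentrated close enough to the identity, then $u\neq0$ and $\widehat u$ is supported in $[0,\infty)^n\cup(-\infty,0]^n$.

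Regard $M$ as an $n\times(n+1)$ matrix acting on $t'=(t,1)$. Then $u(t)=\langle T,k(t',\cdot)\rangle$, where $k(t',\cdot)$ is the density of the image of $\chi\diff M$ under $M\mapsto Mt'$. The function $k(t',y)$ is smooth for $t'\in\R^{n+1}\setminus\{0\}$, homogeneous of degree $-n$ in $(t',y)$, and zero for $|y|>C|t'|$. As $T$ is tempered, $u$ is smooth and
$$|\partial^\gamma u(t)|\leq C_\gamma(1+|t|)^{N-|\gamma|}$$
with an integer $N\geq0$ independent of $\gamma$.

Hence $v=\partial_\lambda^{N+n+1}u$ is integrable. It is not zero, because $u$ has compact support on each line $x=\mathrm{const}$ by \eqref{eq:cone}. Finally,
$$\pois[v\diff t](z)=\frac{2}{(2\pi)^n}\Re\int_{[0,\infty)^n}\widehat v(\xi)e^{\I z\cdot\xi}\diff\xi$$
is pluriharmonic. So $v\diff t$ is the required signed Nevanlinna measure.
\end{proof}

\section*{Conclusion}

In two variables, Theorems \ref{thm:main}, \ref{thm:hull} and \ref{thm:supp} give full counterparts of the classical facts about supports and analytic continuation. Every restriction on the support of a representing measure, including those found for two variables in \cite{LN21,Be}, is a consequence of pseudoconvexity.

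Theorem \ref{thm:three} shows that a second dividing line lies between $n=2$ and $n=3$. From three variables on, positivity imposes conditions that neither pseudoconvexity nor signed measures detect. We do not obtain a description of the supports in that case.

\end{document}
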